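\documentclass{amsart}
\usepackage{amssymb, enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\height{\operatorname{ht}}
\def\codim{\operatorname{codim}}
\def\tr{\operatorname{tr}}
\def\trd{\operatorname{trd}}
\def\ad{\operatorname{ad}}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\SL{\operatorname{SL}}
\def\PGL{\operatorname{PGL}}
\def\fraka{\mathfrak{a}}
\def\frakb{\mathfrak{b}}
\def\frakg{\mathfrak{g}}
\def\frakm{\mathfrak{m}}
\def\frakn{\mathfrak{n}}
\def\frakp{\mathfrak{p}}
\def\frakt{\mathfrak{t}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}

\begin{document}
\title[Centers of modular enveloping algebras]{When is the center of a modular\\ enveloping algebra a direct summand?}
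\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field, $U$ the enveloping algebra of its Lie algebra, and $Z$ the center of $U$. In characteristic zero, complete reducibility makes $Z$ a direct summand of $U$ as a $Z$-module. In characteristic $p$ that argument is unavailable, and the reduced trace cannot be normalized, since the degree of $U$ is a power of $p$.

We prove, for every $G$ and every odd $p$, that $Z$ is a direct summand of $U$ precisely when $p$ is good for $G$ and the center of $G$ is smooth. The same condition is necessary and sufficient for the fibers of $Z$ over the $p$-center to embed in the reduced enveloping algebras. This injectivity was established by Mirkovi\'c--Rumynin and Premet under the standard hypotheses; we show that it fails at every odd bad prime, already for the restricted enveloping algebra. In characteristic two, we settle both questions for the simply connected groups of types $A$, $D$, and $E$.
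\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $K$, with Lie algebra $\frakg$. Set $U$ to be the enveloping algebra of $\frakg$, and $Z$ the center of $U$. If $K$ has characteristic zero, projection onto the $G$-invariants is a $Z$-linear retraction $U\to Z$.

Suppose from now on that $K$ has characteristic $p>0$. The center is then much larger: the elements $x^p-x^{[p]}$, for $x\in\frakg$, generate a central polynomial ring $Z_0$, over which $U$ is free of finite rank. The maximal ideals of $Z_0$ are
\[
\frakm_\chi:=\big(x^p-x^{[p]}-\chi(x)^p \mid x\in\frakg\big)\qquad\text{for }\ \chi\in\frakg^*,
\]
and the quotients $U_\chi:=U/\frakm_\chi U$ are the \emph{reduced enveloping algebras}. By Zassenhaus~\cite{Za}, the ring $Z$ is a normal domain, and $U$ is a $Z$-order in a division algebra. Hence there is a reduced trace
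\[
\trd\colon U\to Z.
\]
This map kills the identity element unless $G$ is a torus, so it does not provide a retraction.

If $Z$ is a direct summand of $U$, then each of the maps
\begin{equation}
\label{eq:fiber}
Z/\frakm_\chi Z\longrightarrow U_\chi
\end{equation}
is injective. The injectivity of~\eqref{eq:fiber} has been studied under the \emph{standard hypotheses}: the derived group of $G$ is simply connected, $p$ is good for $G$, and $\frakg$ has a nondegenerate invariant form. In that setting it was proved for regular $\chi$ by Mirkovi\'c and Rumynin~\cite{MR}, and for all $\chi$ by Premet~\cite{Pr}; see the discussion of Question~A in Brown--Gordon~\cite{BG}. We answer the injectivity question, and the splitting question, for all reductive groups in odd characteristic:

\begin{theorem}
\label{theorem:main}
Let $G$ be a connected reductive group over an algebraically closed field of odd characteristic $p$. The following are equivalent:
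\begin{enumerate}[\quad \rm(1)]
\item The ring $Z$ is a direct summand of $U$ as a $Z$-module.
\item The map $Z/\frakm_\chi Z\to U_\chi$ is injective for each $\chi\in\frakg^*$.
\item The map $Z/\frakm_0Z\to U_0$ is injective.
\item The reduced trace $U\to Z$ is surjective.
\item Each baby Verma module has a composition factor of multiplicity prime to $p$.
\item The prime $p$ is good for $G$, and the scheme-theoretic center of $G$ is smooth.
\end{enumerate}
\end{theorem}

Thus, among simple groups in odd characteristic, the center fails to split for exactly the following:
\begin{enumerate}[\quad \rm(a)]
\item $\SL_n/\mu_m$, when $p$ divides $n/m$;
\item the groups of types $G_2$, $F_4$, $E_6$, $E_7$, and $E_8$, when $p=3$;
\item the group of type $E_8$, when $p=5$.
\end{enumerate}

The theorem does not hold as stated when $p=2$: for $\SL_2$ the center splits, though the reduced trace is not surjective. We do not have a full classification in characteristic two, but we prove:

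\begin{theorem}
\label{theorem:two}
Let $G$ be a simply connected simple group of type $A$, $D$, or $E$, in characteristic two. Then conditions {\rm(1)}, {\rm(2)}, and {\rm(3)} of Theorem~\ref{theorem:main} are equivalent, and hold if and only if $G=\SL_n$, with $n=2$ or $n$ odd.
\end{theorem}

Under the standard hypotheses, $Z$ is a complete intersection by Veldkamp's theorem and its extensions~\cite{Ve, MR, BG}, so in that case (1) can also be deduced from Premet's result. Outside those hypotheses, the closest work that we know is that of Braun~\cite{Br}, which treats type $A$. For $p$ dividing $n$, he shows that Veldkamp's description of $Z$ remains valid for $\mathfrak{pgl}_n$, whereas for $\mathfrak{sl}_n$ and $\mathfrak{psl}_n$ with $n>4$, the ring $Z$ is not Cohen--Macaulay; the latter rules out a splitting. The main new assertion of Theorem~\ref{theorem:main} is the necessity of (6) for all groups, and in particular the failure at bad primes in cases (b) and (c).

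Our proofs use no description of $Z$, and they recover Premet's injectivity theorem for odd $p$. In \S\ref{sec:trace} we use duality to reduce the problem to the surjectivity of the reduced trace, provided that its image has height at least two. In \S\ref{sec:verma} this image is related to traces on baby Verma modules. Nonzero traces are produced in \S\ref{sec:nonvanishing} by tensoring with $G$-modules. The obstruction is found in \S\ref{sec:vanishing}: when (6) fails, an affine transformation of order $p$ acts freely on the terms of a sum that computes each composition multiplicity of a suitable baby Verma module. Theorem~\ref{theorem:two} is proved in \S\ref{sec:two}.

\subsection*{Notation}

Fix a maximal torus $T$ of $G$, with character lattice $X$, cocharacter lattice $Y$, roots $\Phi$, and Weyl group $W$. Fix positive roots $\Phi^+$, with half-sum $\rho$, and set $N:=|\Phi^+|$. Write $\frakg=\frakn^-\oplus\frakt\oplus\frakn$ and $\frakb:=\frakt\oplus\frakn$. Choose root vectors $e_\alpha$ such that $h_\alpha:=[e_\alpha,e_{-\alpha}]$ is the image of the coroot $\alpha^\vee$ in $\frakt=Y\otimes K$. One has $e_\alpha^{[p]}=0$. The image of $\nu\in X$ in $\frakt^*=X\otimes K$ is denoted $\bar\nu$. We fix a $W$-invariant inner product on $X\otimes\RR$.

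The prime $p$ is \emph{bad} if $p=2$ and $\Phi$ has a component not of type $A$, or $p=3$ and $\Phi$ has an exceptional component, or $p=5$ and $\Phi$ has a component of type $E_8$. Otherwise $p$ is \emph{good}. The center of $G$ is diagonalizable with character group $X/\ZZ\Phi$, so it is smooth precisely when $X/\ZZ\Phi$ has no $p$-torsion. The unit ideal has infinite height, and the empty set has infinite codimension.

\section{Splittings and the reduced trace}
\label{sec:trace}

Let $F_0\subseteq F$ be the fraction fields of $Z_0\subseteq Z$. Then $D:=U\otimes_{Z_0}F_0$ is a division algebra with center $F$. Set
\[
\fraka:=\trd(U),
\]
which is a $G$-stable ideal of $Z$. The following lemma goes back to Berkson~\cite{Be} and Schue~\cite{Sc}, see also~\cite{FP}; we include the short argument in the form that we need.

\begin{lemma}
\label{lemma:symmetric}
There is a $Z_0$-linear map $\phi\colon U\to Z_0$ with $\phi(ab)=\phi(ba)$ for all $a,b\in U$, such that $a\mapsto\phi(a\,\cdot\,)$ is an isomorphism $U\to\Hom_{Z_0}(U,Z_0)$.
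\end{lemma}

\begin{proof}
Let $x_1,\dots,x_d$ be a basis of $\frakg$. The monomials $x^i:=x_1^{i_1}\cdots x_d^{i_d}$ with exponents less than $p$ form a $Z_0$-basis of $U$. Set $\tau:=(p-1,\dots,p-1)$, and let $\phi$ extract the coefficient of $x^\tau$. By the Poincar\'e--Birkhoff--Witt theorem, $\phi$ kills the elements of filtration degree less than $|\tau|$. It sends an element of degree $|\tau|$ to the coefficient of $x^\tau$ in its symbol. Hence
\[
\phi(x^ix^{\tau-j})=\delta_{ij}\qquad\text{whenever }\ |i|\le|j|.
\]
The matrix of the pairing is thus unitriangular, which gives the isomorphism.

For $x\in\frakg$, the same description shows that $\phi([x,x^i])=0$ for $i\neq\tau$, and that $\phi([x,x^\tau])=(p-1)\tr(\ad x)$. This is zero as well, since $G$ acts trivially on the top exterior power of $\frakg$. So $\phi$ kills $[\frakg,U]$, and hence $[U,U]$.
\end{proof}

We now test for a splitting by duality. For the commutative counterpart of this technique, see~\cite[Theorem~2.1]{HJPS}.

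\begin{theorem}
\label{theorem:duality}
With notation as above:
\begin{enumerate}[\quad \rm(1)]
\item If $\fraka=Z$, then $Z$ is a direct summand of $U$ as a $Z$-module.
\item If $\height\fraka\ge2$ and $Z/\frakm_\chi Z\to U_\chi$ is injective, then $\fraka+\frakm_\chi Z=Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $\trd(a)=1$, then $u\mapsto\trd(au)$ is a $Z$-linear retraction.

(2) Extend $\phi$ to an $F_0$-linear map $D\to F_0$. The kernel of the surjection $\trd\colon D\to F$ is spanned by commutators, as one sees over a splitting field. So
\[
\phi=\psi\circ\trd
\]
for a nonzero $F_0$-linear map $\psi\colon F\to F_0$. In particular, $\psi(\fraka)\subseteq Z_0$.

Let $\frakp$ be a height one prime of $Z_0$. The primes of $Z$ lying over $\frakp$ have height one, so $\fraka_\frakp=Z_\frakp$, and hence $\psi(Z)\subseteq(Z_0)_\frakp$. As $Z_0$ is normal, it follows that $\psi(Z)\subseteq Z_0$.

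Let $Z_0'$, $Z'$, and $U'$ denote the localizations at $\frakm_\chi$. By hypothesis, a minimal generating set of the $Z_0'$-module $Z'$ is linearly independent in $U_\chi$, so it is part of a basis of the free $Z_0'$-module $U'$. Hence $Z'$ is a direct summand of $U'$ over $Z_0'$, and $\psi\colon Z'\to Z_0'$ extends to $U'$. By Lemma~\ref{lemma:symmetric}, there exists $a\in U'$ with
\[
\psi(z)=\phi(az)=\psi\big(\trd(a)z\big)\qquad\text{for each }\ z\in Z'.
\]
Then $\psi$ vanishes on $(1-\trd(a))F$. Since $\psi$ is nonzero, $\trd(a)=1$, i.e., $\fraka Z'=Z'$.
\end{proof}

\section{Traces on baby Verma modules}
\label{sec:verma}

For the rest of the paper, we assume that $p$ is odd, or that $G$ is semisimple and simply connected. In either case each $h_\alpha$ is nonzero, and
\[
\delta:=(p-1)\rho
\]
is an element of $X$.

Consider the $U$-module $\mathcal{M}:=U/U\frakn$. Right multiplication by $\frakt$, together with the central elements $e_{-\alpha}^p$ for $\alpha\in\Phi^+$, makes it a module over a polynomial ring
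\[
A:=S(\frakt)[e_{-\alpha}^p\mid\alpha\in\Phi^+].
\]
The actions of $U$ and $A$ commute, and $\mathcal{M}$ is $A$-free of rank $p^N$. Its fibers at closed points are the \emph{baby Verma modules}. For $\lambda\in\frakt^*$ and $y\in K^N$, let $M(\lambda,y)$ be the fiber in which the image $v$ of $1$ has weight $\lambda+\bar\delta$, and $e_{-\alpha}^p$ acts by $y_\alpha$. This is a $U_\chi$-module for an element $\chi$ of
\[
\frakn^\perp:=\{\chi\in\frakg^*\mid\chi(\frakn)=0\},
\]
its \emph{$p$-character}. Each element of $\frakn^\perp$ arises in this manner.

Set $M(\lambda):=M(\lambda,0)$. We grade $M(\lambda)$ by $X$, with $v$ in degree $\delta$, so that $\frakt$ acts in degree $\eta$ via $\lambda+\bar\eta$. The character of this grading is
\begin{equation}
\label{eq:character}
\mathrm{st}:=\prod_{\alpha\in\Phi^+}\big(e^{(p-1)\alpha/2}+e^{(p-3)\alpha/2}+\dots+e^{-(p-1)\alpha/2}\big).
\end{equation}
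It is $W$-invariant. Its highest and lowest terms are $e^\delta$ and $e^{-\delta}$, each with coefficient one. The central objects for us are the polynomial function
\[
\Delta(\lambda):=\prod_{\alpha\in\Phi^+}\big(1-\lambda(h_\alpha)^{p-1}\big)
\]
on $\frakt^*$, and the closed set
\[
\Sigma:=\{\lambda\in\frakt^*\mid\tr(a\,|\,M(\lambda))=0\ \text{ for each }a\in U\}.
\]
The trace functions of nonisomorphic simple $U$-modules are linearly independent. Hence all traces on a finite-dimensional module vanish precisely when each of its composition multiplicities is divisible by $p$.

Fix a reduced expression $s_1\cdots s_N$ for the longest element $w_0$ of $W$, where $s_j$ is the reflection in a simple root $\alpha_j$. Set $u_j:=s_1\cdots s_j$. The roots $\beta_j:=u_{j-1}\alpha_j$ enumerate $\Phi^+$. Define
\[
a_j:=e_{\beta_1}^{p-1}\cdots e_{\beta_j}^{p-1}\,e_{-\beta_j}^{p-1}\cdots e_{-\beta_1}^{p-1}.
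\]
The next calculation is essentially that of Rudakov~\cite{Ru}.

\begin{lemma}
\label{lemma:rudakov}
Let $\lambda\in\frakt^*$.
\begin{enumerate}[\quad \rm(1)]
\item In $M(\lambda)$ one has $a_jv=\prod_{i\le j}\big(1-\lambda(h_{\beta_i})^{p-1}\big)v$.
\item For $g\in S(\frakt)$, the trace of $a_Ng$ on $M(\lambda)$ is $g(\lambda+\bar\delta)\Delta(\lambda)$.
\item If $\Delta(\lambda)\neq0$, then $M(\lambda)$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Set $v_0:=v$ and $v_j:=e_{-\beta_j}^{p-1}v_{j-1}$, so that $v_j$ has degree $u_j\delta$. By the $W$-invariance of~\eqref{eq:character}, the vector $v_j$ is killed by $e_\gamma$ for each $\gamma\in u_j\Phi^+$. In particular, $e_{\beta_j}v_{j-1}=0$. With $x:=\lambda(h_{\beta_j})$, the element $h_{\beta_j}$ acts on $v_{j-1}$ by $x+\langle\delta,\alpha_j^\vee\rangle=x-1$. The usual $\mathfrak{sl}_2$ identity gives
\[
e_{\beta_j}^{p-1}v_j\ =\ (p-1)!\,(x-1)(x-2)\cdots(x-p+1)\,v_{j-1}\ =\ (1-x^{p-1})\,v_{j-1}.
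\]

(2) The product of the negative root vectors in $a_N$ has degree $-2\delta$, so it kills each graded component other than $Kv$. Now use (1).

(3) As an $\frakn^-$-module, $M(\lambda)$ is the restricted enveloping algebra of $\frakn^-$. This is a local Frobenius algebra by~\cite{Be}, so its socle is one-dimensional, namely the component of degree $-\delta$. Each nonzero submodule of $M(\lambda)$ therefore contains $v_N$, and hence $a_Nv=\Delta(\lambda)v$.
\end{proof}

\begin{proposition}
\label{prop:trace}
The ring $Z$ acts on each baby Verma module $M$ by scalars, and $\trd(a)$ acts by $\tr(a\,|\,M)$ for each $a\in U$. Moreover,
\[
\height\fraka\ \ge\ \codim(\Sigma,\frakt^*),
\]
and $\fraka=Z$ if and only if $\Sigma$ is empty.
\end{proposition}

\begin{proof}
We first recall, following~\cite{KW}, that $G\cdot\frakn^\perp=\frakg^*$. The left side is closed, since $\frakn^\perp$ is stable under a Borel subgroup. Choose $\chi$ vanishing on all root spaces, with $\chi(h_\alpha)\neq0$ for each $\alpha$. Then $\frakn^-\cdot\chi+\frakn^\perp=\frakg^*$, so the map $G\times\frakn^\perp\to\frakg^*$ is dominant.

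Set $B:=A\otimes K[G]$, a domain, with fraction field $E$. Using the adjoint coaction $U\to U\otimes K[G]$, the algebra $U$ acts on the free $B$-module $\mathcal{M}\otimes K[G]$. The closed fibers are the twists of baby Verma modules by elements of $G$. The ring $Z_0$ acts via a homomorphism $Z_0\to B$, which is injective since every $p$-character occurs. We thus obtain a homomorphism from $D$ to the algebra of matrices of size $p^N$ over $E$. Some fiber is simple by Lemma~\ref{lemma:rudakov}, so the image spans the matrix algebra over $E$. It follows that $Z$ acts by scalars, and that $D\otimes_FE$ maps onto the matrix algebra. This map is an isomorphism, as $D\otimes_FE$ is simple. Hence the reduced trace agrees with the matrix trace, and specializing gives the first assertion. In particular, if $\Sigma$ is nonempty, then $\fraka\neq Z$.

Let $\Sigma'$ be the closed set of pairs $(\lambda,y)$ such that all traces on $M(\lambda,y)$ vanish. Twisting by $T$ preserves $\Sigma'$; it fixes $\lambda$, and a suitable one-parameter subgroup contracts $y$ to zero. Therefore
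\[
\Sigma'\ \subseteq\ \Sigma\times K^N.
\]
Let $C$ be the set of $\chi\in\frakg^*$ with $\fraka+\frakm_\chi Z\neq Z$. Since $Z$ is finite over $Z_0$, the set $C$ is closed, of the same dimension as $Z/\fraka$. It is also $G$-stable, so $C=G\cdot(C\cap\frakn^\perp)$.

Given $\chi\in C\cap\frakn^\perp$, choose a simple $U$-module killed by $\fraka+\frakm_\chi Z$. The restricted enveloping algebra of $\frakn$ is local, so this module contains a $\frakt$-eigenvector killed by $\frakn$. It is therefore a quotient of some $M(\lambda,y)$, and $(\lambda,y)\in\Sigma'$ by the first assertion. Thus each element of $C\cap\frakn^\perp$ is the $p$-character of a point of $\Sigma'$.

If $\Sigma$ is empty, then so is $C$, and $\fraka=Z$. Otherwise, since $C\cap\frakn^\perp$ is stable under a Borel subgroup,
\[
\dim Z/\fraka\ =\ \dim C\ \le\ N+\dim\Sigma'\ \le\ 2N+\dim\Sigma.
\]
As $\dim Z=2N+\dim\frakt$, the bound on the height follows.
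\end{proof}

\section{Nonvanishing of traces}
\label{sec:nonvanishing}

For $\nu\in X$, set
\[
m(\nu):=\big|\{\nu'\in W\nu\mid\nu'-\nu\in pX\}\big|.
\]
The following is a version, for traces, of the familiar technique of translating from the Steinberg module; see, for example,~\cite{Ja1}.

\begin{proposition}
\label{prop:tensor}
Let $\lambda\in\frakt^*$ and $\nu\in X$. If $\Delta(\lambda-\bar\nu)\neq0$ and $p$ does not divide $m(\nu)$, then $\lambda\notin\Sigma$.
\end{proposition}

\begin{proof}
Suppose $\lambda\in\Sigma$, and let $V$ be a finite-dimensional $G$-module. Since $U$ acts on $M(\lambda)\otimes V$ through $U\otimes U$, all traces on this module vanish.

The module $M(\lambda)$ is induced from a one-dimensional module over a reduced enveloping algebra of $\frakb$. By the tensor identity, $M(\lambda)\otimes V$ has a filtration with factors $M(\lambda+\bar\eta)$, where $\eta$ runs over the weights of $V$ with multiplicity. Lemma~\ref{lemma:rudakov}\,(2) now gives
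\[
\sum_\eta(\dim V_\eta)\,g(\lambda+\bar\eta+\bar\delta)\,\Delta(\lambda+\bar\eta)\ =\ 0\qquad\text{for each }\ g\in S(\frakt).
\]
The characters of $G$-modules span $\ZZ[X]^W$ over $\ZZ$, so we may replace the character of $V$ by the orbit sum of $-\nu$:
\[
\sum_{\nu'\in W\nu}g(\lambda-\bar\nu'+\bar\delta)\,\Delta(\lambda-\bar\nu')\ =\ 0.
\]
Choose $g$ with value $1$ at $\lambda-\bar\nu+\bar\delta$, and value $0$ at the other points that occur in the sum. Then $m(\nu)\Delta(\lambda-\bar\nu)=0$, a contradiction.
\end{proof}

\subsection{Good primes and smooth centers}

\begin{theorem}
\label{theorem:good}
If $p$ is good and $X/\ZZ\Phi$ has no $p$-torsion, then $\Sigma$ is empty.
\end{theorem}

\begin{proof}
We may assume that the derived group of $G$ is simply connected. Indeed, otherwise take a central extension $\widetilde G$ of $G$ by a torus, where $\widetilde G$ has this property. Its character lattice $\widetilde X$ contains $X$ with torsionfree quotient, so $\widetilde X/\ZZ\Phi$ has no $p$-torsion. The Lie algebra of $\widetilde G$ maps onto $\frakg$, and $M(\lambda)$ pulls back to the corresponding module for $\widetilde G$. So the result for $\widetilde G$ implies that for $G$.

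Let $\lambda\in\frakt^*=(X/pX)\otimes_{\FF_p}K$. Choose an $\FF_p$-linear retraction $r\colon K\to\FF_p$, and set $\kappa:=(1\otimes r)(\lambda)\in X/pX$. Each $(\lambda-\kappa)(h_\alpha)$ lies in the kernel of $r$, hence not in $\FF_p^\times$. Thus
\[
\Delta(\lambda-\kappa)\neq0.
\]

Let $\Psi$ be the set of roots $\alpha$ with $\kappa(h_\alpha)=0$. Then $\Psi^\vee$ is a closed subsystem of $\Phi^\vee$. The prime $p$ is good for $\Phi^\vee$ as well, so $\ZZ\Phi^\vee/\ZZ\Psi^\vee$ has no $p$-torsion by~\cite[I, \S4]{SS}. Since $Y/\ZZ\Phi^\vee$ is torsionfree, the group $Y/\ZZ\Psi^\vee$ has no $p$-torsion either. Consequently the homomorphism $\kappa\colon Y/\ZZ\Psi^\vee\to\FF_p$ lifts to $\ZZ$. That is, there exists $\nu\in X$ with
\[
\bar\nu=\kappa\qquad\text{and}\qquad\langle\nu,\alpha^\vee\rangle=0\ \text{ for each }\alpha\in\Psi.
\]

By Proposition~\ref{prop:tensor}, it suffices to show that $m(\nu)=1$. Suppose $w\nu-\nu\in pX$ for some $w\in W$. Then $w\nu-\nu$ lies in $pX\cap\ZZ\Phi$, which equals $p\ZZ\Phi$ by hypothesis. So $w$ is the linear part of an element of the affine Weyl group $W\ltimes p\ZZ\Phi$ that fixes $\nu$. The stabilizer of a point in this group is generated by the reflections that it contains~\cite[V, \S3.3]{Bo}. The reflections that fix $\nu$ have linear parts $s_\alpha$ with $\langle\nu,\alpha^\vee\rangle\in p\ZZ$, i.e., with $\alpha\in\Psi$. Each such $s_\alpha$ fixes $\nu$, so $w\nu=\nu$.
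\end{proof}

\subsection{The height of the trace ideal}

\begin{theorem}
\label{theorem:height}
If $p$ is odd, then $\Sigma$ has codimension at least two in $\frakt^*$. Hence $\height\fraka\ge2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:rudakov}, the set $\Sigma$ lies in the union of the hyperplanes $\lambda(h_\alpha)=n$, for $\alpha\in\Phi$ and $n\in\FF_p^\times$. We need to show that it contains none of them.

Since $\Delta(0)=1$, Proposition~\ref{prop:tensor} shows that $\bar\nu\notin\Sigma$ whenever $m(\nu)=1$. Also, $m(c\nu)=m(\nu)$ for each integer $c$ prime to $p$. It thus suffices to find, for each root $\alpha$, an element $\nu\in X$ with
\[
m(\nu)=1\qquad\text{and}\qquad\langle\nu,\alpha^\vee\rangle\notin p\ZZ.
\]
If $m(\alpha)=1$, take $\nu=\alpha$. Otherwise, there is a root $\beta\neq\alpha$ of the same length, with $\alpha-\beta\in pX$. Then $\langle\beta,\alpha^\vee\rangle$ belongs to $\{-2,-1,0,1\}$ and is congruent to $2$ modulo $p$. This forces $p=3$ and $\langle\beta,\alpha^\vee\rangle=-1$. Set $\nu:=(\alpha-\beta)/3$, an element of $X$ with
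\[
\langle\nu,\alpha^\vee\rangle=1,\qquad\langle\nu,\beta^\vee\rangle=-1,\qquad|\nu|^2=|\alpha|^2/3.
\]
Suppose $\nu'\in W\nu$ is congruent to $\nu$ modulo $3X$. By the Cauchy--Schwarz inequality, the pairings of $\nu'$ with $\alpha^\vee$ and $\beta^\vee$ have absolute value at most $2/\sqrt3$, so they equal $1$ and $-1$ respectively. Hence $\nu$ is the orthogonal projection of $\nu'$ to the plane spanned by $\alpha$ and $\beta$. Since $|\nu'|=|\nu|$, it follows that $\nu'=\nu$. Thus $m(\nu)=1$.

The assertion about $\fraka$ follows from Proposition~\ref{prop:trace}.
\end{proof}

\section{Vanishing of traces}
\label{sec:vanishing}

We work with finite-dimensional $G_1T$-modules, i.e., with $X$-graded $U_0$-modules on which $\frakt$ acts in degree $\eta$ via $\bar\eta$. For such a module $L$, and $\gamma\in X$, write $L\langle p\gamma\rangle$ for the module obtained by adding $p\gamma$ to all degrees. We use the following standard facts~\cite[II.3 and II.9]{Ja2}:
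\begin{enumerate}[\quad \rm(i)]
\item The simple $G_1T$-modules are classified by their highest weights. In particular, the character of a $G_1T$-module determines its composition factors.
\item The simple $U_0$-modules are precisely the modules that underlie the simple $G_1T$-modules. Two simple $G_1T$-modules $L$ and $L'$ are isomorphic over $U_0$ if and only if $L'\cong L\langle p\gamma\rangle$ for some $\gamma\in X$.
\item Twisting by an element of $G$ preserves the isomorphism class of each simple $U_0$-module.
\end{enumerate}

The Weyl group symmetry of graded multiplicities that appears in the next proof is well known, cf.~\cite[II.9]{Ja2}. What we need is that it can act freely on a coset of $pX$.

\begin{proposition}
\label{prop:free}
Suppose that no root lies in $pX$; this is automatic when $p$ is odd. Let $\Psi$ be a root subsystem of $\Phi$. Let $w$ be an element of order $p$ in the Weyl group of $\Psi$ that fixes no nonzero vector of $\QQ\Psi$. If $\nu\in X$ satisfies
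\[
w\nu-\nu\in pX\qquad\text{and}\qquad\langle\nu,\beta^\vee\rangle\notin p\ZZ\ \text{ for some }\beta\in\Psi,
\]
then $\bar\nu\in\Sigma$.
\end{proposition}

\begin{proof}
For $\eta\in X$, let $\widehat M(\eta)$ denote $M(\bar\eta)$, regraded so that its generator has degree $\eta+\delta$. This is a $G_1T$-module with character $e^\eta\,\mathrm{st}$, and $\widehat M(\eta)\langle p\gamma\rangle=\widehat M(\eta+p\gamma)$.

Fix a simple $G_1T$-module $L$, and let $d(\eta)$ be its multiplicity in $\widehat M(\eta)$. The function $d$ has finite support. By (ii), the multiplicity of $L$ in the ungraded module $M(\bar\nu)$ is
\begin{equation}
\label{eq:sum}
\sum_{\gamma\in X}\big[\widehat M(\nu):L\langle p\gamma\rangle\big]\ =\sum_{\eta\in\nu+pX}d(\eta).
\end{equation}
We need to show that this is divisible by $p$.

Define $\zeta\in X\otimes\QQ$ by requiring $p\zeta$ to be the average of the degrees of $L$, counted with multiplicity. Let $u\in W$. Twisting by a representative of $u$ is an autoequivalence of the category of $G_1T$-modules that acts on characters by $u$. By (ii) and (iii), it sends $L$ to $L\langle p\gamma_u\rangle$ for some $\gamma_u\in X$. Comparing average degrees gives
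\[
\gamma_u=u\zeta-\zeta.
\]
For $u=s_\beta$, this shows that $\langle\zeta,\beta^\vee\rangle\beta\in X$. Since $\beta\notin pX$, we conclude that
\begin{equation}
\label{eq:integral}
\langle\zeta,\beta^\vee\rangle\in\ZZ_{(p)}.
\end{equation}

As $\mathrm{st}$ is $W$-invariant, the twist of $\widehat M(\eta)$ by $w$ has the same character as $\widehat M(w\eta)$. Using (i), we obtain
\[
d(\eta)\ =\ \big[\widehat M(w\eta):L\langle p\gamma_w\rangle\big]\ =\ d(w\eta-p\gamma_w).
\]
Thus $d$ is invariant under the affine transformation
\[
\sigma(\eta):=w\eta-p\gamma_w\ =\ w(\eta-p\zeta)+p\zeta.
\]
This transformation has order $p$. It preserves $\nu+pX$, because $w\nu-\nu\in pX$.

Suppose $\sigma$ fixes an element $\eta$ of $\nu+pX$. Then $\eta-p\zeta$ is fixed by $w$, so it is orthogonal to $\Psi$. Hence $\langle\eta,\beta^\vee\rangle=p\langle\zeta,\beta^\vee\rangle$, which is a multiple of $p$ by~\eqref{eq:integral}. This contradicts the hypothesis on $\nu$. So each orbit of $\sigma$ on $\nu+pX$ has $p$ elements, and~\eqref{eq:sum} is divisible by $p$.
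\end{proof}

\subsection{Bad primes and nonsmooth centers}

\begin{theorem}
\label{theorem:bad}
Let $p$ be odd. If $p$ is bad, or if $X/\ZZ\Phi$ has $p$-torsion, then $\bar\nu\in\Sigma$ for some $\nu\in X$.
\end{theorem}

\begin{proof}
In each case we exhibit $\Psi$, $w$, and $\nu$ as in Proposition~\ref{prop:free}.

Suppose $p$ is bad. Since $E_7$ and $E_8$ contain $E_6$, the root system $\Phi$ has a subsystem $\Psi$ from the table below. Here $\ell$ is the rank, $h$ the Coxeter number, and $f$ the determinant of the Cartan matrix~\cite{Bo}.
\[
\begin{array}{c|c|c|l|c|c}
p&\Psi&h&\text{exponents}&\ell/(p-1)&f\\ \hline
3&G_2&6&1,5&1&1\\
3&F_4&12&1,5,7,11&2&1\\
3&E_6&12&1,4,5,7,8,11&3&3\\
5&E_8&30&1,7,11,13,17,19,23,29&2&1
\end{array}
\]
Let $w$ be the $(h/p)$-th power of a Coxeter element of $\Psi$. No exponent is divisible by $p$, so each eigenvalue of $w$ on $\QQ\Psi$ is a primitive $p$-th root of unity. Thus $\ZZ\Psi$ is a projective module of rank $\ell/(p-1)$ over the ring of $p$-th cyclotomic integers. It follows that the cokernel of $w-1$ on $\ZZ\Psi/p\ZZ\Psi$ has dimension $\ell/(p-1)$, and hence so does the kernel.

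On the other hand, the elements of $\ZZ\Psi/p\ZZ\Psi$ that pair to zero with all coroots of $\Psi$ form the kernel of the Cartan matrix modulo $p$. This has dimension one for $E_6$, and zero in the other cases. In each case the dimension is less than $\ell/(p-1)$, so the required $\nu$ exists in $\ZZ\Psi$.

Next suppose that $p$ is good, and that there exists $\xi\in X\smallsetminus\ZZ\Phi$ with $p\xi\in\ZZ\Phi$. Write $\xi=\sum\xi_i$, where $\xi_i$ lies in the weight lattice of the irreducible component $\Phi_i$ of $\Phi$. Consider an index $i$ with $\xi_i\notin\ZZ\Phi_i$. The index of connection of $\Phi_i$ is divisible by the odd good prime $p$, so $\Phi_i$ has type $A_{pn-1}$ for some $n$. Its weight lattice is generated by the standard weights $\epsilon_1,\dots,\epsilon_{pn}$, which have sum zero. Modulo the root lattice, it is cyclic of order $pn$, generated by the common class of the $\epsilon_k$. Hence
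\[
\xi_i\ \equiv\ c\sum_{j=0}^{n-1}\epsilon_{jp+1}\mod\ZZ\Phi_i
\]
for an integer $c$ prime to $p$.

Divide the indices $1,\dots,pn$ into $n$ consecutive blocks of size $p$. Let $\Psi_i$ be the subsystem of roots supported in a single block, and let $w_i$ be the product of the cycles $(jp+1,\dots,jp+p)$. Set
\[
\nu_i:=c\sum_{j=0}^{n-1}\sum_{k=1}^p\Big(\frac{p+1}{2}-k\Big)\epsilon_{jp+k}.
\]
The coefficients are integers with sum zero, so $\nu_i\in\ZZ\Phi_i$. One has
\[
w_i\nu_i-\nu_i=-pc\sum_{j=0}^{n-1}\epsilon_{jp+1}\qquad\text{and}\qquad\langle\nu_i,(\epsilon_1-\epsilon_2)^\vee\rangle=c.
\]
Take $\Psi$ to be the union of the $\Psi_i$, and $w$ the product of the $w_i$, and $\nu$ the sum of the $\nu_i$, over all such indices $i$. Then $(w\nu-\nu)/p$ lies in $-\xi+\ZZ\Phi$, and hence in $X$, as required.
\end{proof}

\subsection{The splitting of the center}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
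By Proposition~\ref{prop:trace}, condition (4) implies that some trace is nonzero on each baby Verma module, which is (5). Conversely, (5) implies that $\Sigma$ is empty, and this gives (4) by the same proposition.

Theorem~\ref{theorem:good} and Proposition~\ref{prop:trace} show that (6) implies (4). Theorem~\ref{theorem:duality} shows that (4) implies (1). A splitting persists after tensoring with $Z/\frakm_\chi Z$, so (1) implies (2), of which (3) is a special case.

Assume (3). By Theorems~\ref{theorem:height} and~\ref{theorem:duality}, one has $\fraka+\frakm_0Z=Z$. If (6) fails, Theorem~\ref{theorem:bad} provides $\nu\in X$ with $\bar\nu\in\Sigma$. The nonzero module $M(\bar\nu)$ has $p$-character zero, so it is killed by $\frakm_0$. It is also killed by $\fraka$, by Proposition~\ref{prop:trace}. This is a contradiction.
\end{proof}

\section{Simply laced groups in characteristic two}
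\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{theorem:two}]
As before, (1) implies (2), and (2) implies (3). It suffices to prove that (1) holds for the groups listed, and that (3) fails for the others.

For $\SL_n$ with $n$ odd, (1) follows from Theorem~\ref{theorem:good}, Proposition~\ref{prop:trace}, and Theorem~\ref{theorem:duality}.

For $\SL_2$, let $e,f,h$ be the usual basis of $\frakg$. The element $h$ is central, and $U$ is free over the central polynomial ring $R:=K[e^2,f^2,h]$, with basis $1,e,f,ef$. Since $D$ is not commutative, it has dimension at least four over $F$. So $F$ is the fraction field of $R$, and $Z=R$ by normality. Thus (1) holds. Note that the baby Verma module of highest weight zero has two trivial composition factors, so the reduced trace is not surjective in this case.

The remaining groups have rank at least three. Each root pairs to $-1$ with some coroot, so no root lies in $2X$. We first show that $\Sigma$ has codimension at least two.

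The set $\Sigma$ is $W$-stable. To see this, let $\alpha$ be a simple root, and suppose $\Delta(\lambda)\neq0$. By the proof of Lemma~\ref{lemma:rudakov}, the simple module $M(\lambda)$ contains a nonzero vector of weight $\lambda+s_\alpha\bar\delta$ that is killed by $e_\gamma$ for each $\gamma\in s_\alpha\Phi^+$. Hence the twist of $M(\lambda)$ by a representative of $s_\alpha$ is a quotient of $M(s_\alpha\lambda)$, and is isomorphic to it by dimension. The resulting equality of traces is polynomial in $\lambda$, so it holds for all $\lambda$.

It is therefore enough to show that $\Sigma$ does not contain the hyperplane $\lambda(h_\alpha)=1$, for $\alpha$ a simple root. Choose the reduced expression in \S\ref{sec:verma} with $\alpha_N=-w_0\alpha$, so that $\beta_N=\alpha$. The product of the negative root vectors in $a_{N-1}$ has degree $\alpha-2\delta$. Hence $a_{N-1}$ kills each graded component of $M(\lambda)$ other than those of degrees $\delta$ and $\delta-\alpha$. Since $\bar\alpha\neq0$, we may choose $g\in S(\frakt)$ that acts by $1$ on the first of these, and by $0$ on the second. Lemma~\ref{lemma:rudakov} then gives
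\[
\tr\big(a_{N-1}g\,|\,M(\lambda)\big)\ =\prod_{\beta\in\Phi^+\smallsetminus\{\alpha\}}\big(1-\lambda(h_\beta)\big).
\]
The coroots are the shortest nonzero vectors of $Y$, so two coroots that agree modulo $2Y$ are equal up to sign. Thus each $h_\beta$ in the product is linearly independent of $h_\alpha$, and the product is nonzero at a general point of the hyperplane. By Proposition~\ref{prop:trace}, we conclude that $\height\fraka\ge2$.

Next we apply Proposition~\ref{prop:free}. For $G=\SL_{2n}$, take
\[
\Psi:=\{\pm(\epsilon_{2j-1}-\epsilon_{2j})\mid1\le j\le n\}\qquad\text{and}\qquad\nu:=\epsilon_1+\epsilon_3+\dots+\epsilon_{2n-1}.
\]
For types $D$ and $E$, take $\Psi$ to be a subsystem of type $D_4$, and $\nu$ a root in $\Psi$. In each case, the Weyl group of $\Psi$ has an element $w$ that acts by $-1$ on $\QQ\Psi$. One has $w\nu-\nu=-2\nu$, and $\nu$ pairs to $1$ with a coroot of $\Psi$. Hence $\bar\nu\in\Sigma$.

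The module $M(\bar\nu)$ is thus killed by $\fraka+\frakm_0Z$, so this ideal is proper. By Theorem~\ref{theorem:duality}, the map $Z/\frakm_0Z\to U_0$ is not injective.
\end{proof}

\end{document}
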